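# A Planar Clock for Every Euler Step and the Flow: A Short Proof of the Common Polynomial Realization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bournez recently showed that every deterministic decider is simulated by a single polynomial vector field, both along its flow and under all Euler schemes with steps at most one, with explicit bounds on time, precision and noise. We give a short, self-contained proof. The eight-dimensional clock of the original construction is replaced by a planar cubic oscillator that travels along the boundary of a square. One inequality, on the product of the distances to the four sides, keeps the oscillator near this boundary and prevents its two gates from being open together. The simulation then reduces to two relaxation estimates. All conclusions of the theorem are retained, and the tolerated disturbance at scale $h$ improves from $h^{512}$ to $h^{18}$.

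## 1 Introduction

A polynomial vector field $F$ defines a differential equation $\dot z=F(z)$ and a family of Euler schemes
$$z_{k+1}=z_k+\eta_kF(z_k),\qquad 0<\eta_k\le1 .$$
With steps this large, the schemes need not resemble the equation or one another. Bournez [1] proved that, for any machine that always halts, one can nevertheless choose $F$ so that all of them pass through the successive configurations of that machine. We give a simpler proof of this theorem.

**Why the clock is the difficulty.** A configuration is stored in a few real registers, at a resolution $h=2^{-s}$. Two operations alternate: one computes the next configuration in spare registers, and the other copies it back. Each is multiplied by a gate, and a closed polynomial gate still leaks. An autonomous clock must therefore hold each gate open for time $\Theta(s)$ while the other is as small as a power of $h$. It must do so forever, under noise, and for every mesh. The clock and its overlapping gates account for most of the analysis in [1].

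**The realization theorem.** The terms in the statement are defined in Section 2.

**Theorem 1 (Common polynomial realization).** *Let $M$ be a deterministic two-stack decider. On inputs of binary length $n$, suppose that it makes at most $T(n)\ge1$ transitions and has stack heights at most $H(n)\ge n$. There are rational polynomial maps $F(h,z)$ and $c(x,h)$, a compact box $\mathcal B$ and constants $C,C'>0$, depending only on $M$, with the following properties. Let $x\in\mathbb N$ have binary length $n$, and let the integer $s$ satisfy*
$$s\ge C\bigl(1+n+H(n)+\log_2(T(n)+2)\bigr).\tag{1}$$
*Put $h=2^{-s}$, start from $c(x,h)$, and allow disturbances of norm at most $h^{18}$.*

1. *Every Euler execution and every forced flow stays in $\mathcal B$ for all time. From physical time $t_*=C's(T(n)+s)$ on, its output is within $1/4$ of the answer of $M$. Its length up to $t_*$, or up to the first grid time at or after $t_*$, is $O(s(T(n)+s))$.*
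2. *In each of them, four clock signals cross the threshold $9/10$ in cyclic order forever. The sections are time $0$ and every fourth crossing. At section $i$, the data are within $h/8$ of the code of configuration $i$ of the compiled two-stack program, both before and after its resetting halt. Consecutive sections are $\Theta(1+s)$ apart, with absolute constants.*
3. *The sections of a forced flow are the limits, as $\eta\to0$, of those of the executions with constant step $\eta$ whose disturbances are the cell averages of the forcing.*
4. *The unit-step computation can be implemented with $18s$ fractional bits and $O(s)$ workspace.*

*Neither $F$ nor $c$ receives $T(n)$ or $H(n)$.*

*Proof sketch.* The clock divides every Euler execution into half-cycles. In each one, the registers follow an Euler scheme for one of two simple fields, with total error at most $h^7$. A pair of half-cycles performs one transition, and the accumulated error stays below $h^2$. Flows are limits of Euler executions. The full proof is in Appendix A.3. ∎

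Theorem 1 of [1] is this statement with disturbances $h^{2K}$, $K=256$, and with an unspecified constant $r_*$ in place of $1/8$. It follows because $h^{512}\le h^{18}$.

**Consequences for complexity.** The language characterizations of [1] follow as they do there.

**Corollary 2.** *Polynomial-time decision by polynomial systems characterizes $\mathrm P$, and eventual robust decision characterizes $\mathrm{PSPACE}$. This holds whether correctness is required only at unit step, or for all Euler executions and the flow.*

*Proof sketch.* Theorem 1 supplies the systems. For the converse, simulate the unit-step map with rounding. See Appendix A.4. ∎

**Contributions.**

- The clock has two coordinates. Its analysis consists of one invariant inequality and one geometric growth estimate (Lemma 4).
- Each operation is analyzed on its own, with the gate absorbed into the Euler step. One scalar identity then controls the comparators (Lemma 7).
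- The raw input is already the code of a stack, so no reader registers are needed (Section 5.1).

**Comparison with the earlier proof.** The only previous proof that we know of is the one in [1].

| | Bournez [1] | This paper |
|---|---|---|
| Clock | four bits and four timers, degree 27 in the state | two coordinates, degree 3 in the state |
| Clock analysis | decay envelopes, a staged switching argument, an ordered choice of constants | a product bound and geometric growth |
| Cycle | four phases, two of them split at a cut | two half-cycles |
| Comparators | four separate estimates | one identity, then linear relaxation |
| Input | reader registers with their own gain bound | initial stack content |
| Disturbance | $h^{512}$ | $h^{18}$ |

**Scope.** We use no lemma of [1], and the only analytic result we quote is Grönwall's inequality. The further results of [1] on general affine programs, functions and safety certificates are not reproved. Our numerical constants are chosen to be easy to check, and the constant in our bound on the cycle duration is large.

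**Organization.** Section 2 fixes the model, Section 3 explains the proof, and Section 4 credits its ingredients. Section 5 treats Euler executions and Section 6 treats flows. The longer proofs are collected in Appendix A.

## 2 Model and decision semantics

All norms are sup norms. Implicit constants depend only on $M$. We assume $s\ge s_0(M)$ throughout, which (1) ensures once $C$ is large. We write $L=\ln(1/h)=s\ln2$.

**Executions.** The input and the scale are exact and do not change. An *Euler execution* is a sequence
$$z_0=c(x,h),\qquad z_{k+1}=z_k+\eta_k\bigl(F(h,z_k)+\xi_k\bigr),$$
with $0<\eta_k\le1$, $\sum_k\eta_k=\infty$ and $\|\xi_k\|\le h^{18}$. Index $k$ has *physical time* $t_k=\sum_{i<k}\eta_i$. A *forced flow* is an absolutely continuous solution of $\dot z=F(h,z)+\xi(t)$ from the same initial state, where $\xi$ is measurable and $\|\xi(t)\|\le h^{18}$ almost everywhere. *Length* means $\sum\|z_{k+1}-z_k\|$ or $\int\|\dot z\|$. The *output* is one fixed coordinate.

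**Crossings.** The clock signals $p_j$ are indexed modulo four. For an Euler execution, put $k_0=0$, and let $k_{j+1}$ be the first index after $k_j$ at which $p_{j+1}\ge9/10$. *Phase $j$* consists of the indices $k_j\le k<k_{j+1}$. For a flow, put $\theta_0=0$ and
$$\theta_{j+1}=\inf\{t\ge\theta_j:\ p_{j+1}(t)\ge9/10\}.$$
Section $i$ occurs at time $t_{k_{4i}}$ or $\theta_{4i}$, respectively.

**Deciding a language.** For Corollary 2, a *system* consists of rational polynomial maps $F(x,h,z)$ and $c(x,h)$, a fixed compact box and a polynomial $S(n)\ge n$. Inputs lie in $\mathbb N^d$, and $n$ is the largest binary length of a coordinate. For all $s\ge S(n)$, the executions considered must stay in the box.

The system *decides in polynomial time* if its undisturbed output is within $1/4$ of the answer from a time polynomial in $s$ on. It *decides eventually and robustly* if, for some fixed $r>0$, every execution with disturbances at most $h^r$ eventually keeps its output within $1/4$ of the answer.

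## 3 Proof architecture

**The clock.** A point moves in the square $[-1,1]^2$. Its distance to each side is multiplied at every step by a factor close to one, and receives an additive source of order $\varepsilon=h^{16}$. The source absorbs the noise. It also makes each escape from a corner take time $\Theta(\log(1/\varepsilon))$.

**The product.** Let $D$ be the product of the four distances. Near the boundary, the four factors have a product smaller than one, so $D$ remains $O(\varepsilon)$. The gates of two opposite corners have product $D/16$. Hence the inequality that confines the clock also shows that one of the two gates is always $O(\sqrt\varepsilon)$.

**The registers.** Suppose that a field $G$ is multiplied by a gate $g\in[0,1]$. An Euler step of size $\eta$ is then a step of size $\eta g\in[0,1]$ for $G$. Since we allow arbitrary meshes anyway, the shape of the open gate is irrelevant. We need only a lower bound on $\sum\eta_kg$ and an upper bound on the leakage from the other gate.

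## 4 Related work and comparison

**Simulation by polynomial dynamics.** Alternating a computation with a copy goes back to Branicky [2]. Graça, Campagnolo and Buescu [3], and Bournez, Graça and Pouly [4], developed it for polynomial equations. Encoding stacks by real numbers with affine updates is classical [5, 6].

We take several ideas from [1]: shadow registers, cubic comparators that are reloaded during the copy, the multilinear branch selector, a cut inside a clock phase, the telescoping of stack gains, and the passage to flows through cell averages. The soundness arguments for Corollary 2 are also from [1].

**Heteroclinic oscillators.** Our oscillator is a known one, with a damping term added. For $\varepsilon=0$, it is the system with four saddles in the introduction of Shaw, Chiel and Thomas [7], with their parameter $\alpha=1/4$. One substitutes $(p_1,p_0)=(\sin y_1,\sin y_2)$ and rescales time. Stone and Holmes [8] studied recurrence times near noisy heteroclinic cycles.

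Using the product of the coordinates to prove attraction to a boundary is standard in population dynamics; see May and Leonard [9] and Hofbauer and Sigmund [10]. Our damping plays the role of mutation in replicator equations, as in Toupo and Strogatz [11]. What we add is a bound valid for all meshes and disturbances, and its use to separate the gates.

**Oscillators in computation.** Ashwin and Postlethwaite [12] realize finite graphs as heteroclinic networks. Chemical oscillators schedule the instructions of CRN++ [13] and of Hemery's analog-to-dyadic converter [14]. These works concern continuous time, whereas the estimates below must also hold at step one.

## 5 The polynomial compiler

### 5.1 A binary-stack normal form

The compiled program $P$ has a finite control and two binary stacks. A transition reads the control state and the top digit, or the emptiness, of each stack. It changes the state and performs at most one push or pop on each stack.

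Initially the second stack is empty. The first holds the $s$-digit binary expansion of $x$, with the most significant digit on top. The program pops the leading zeros, and pushes back one zero if nothing remains. It passes the word through the second stack to put it in the input format of $M$. It then simulates $M$, representing symbols by binary blocks of fixed length.

When $M$ halts, $P$ performs a *reset*: in one transition it empties both stacks and enters an accepting or a rejecting final state. Each final configuration is reset to itself forever.

The program does not depend on $s$. It reaches a final configuration after $J=O(T(n)+s)$ transitions, with heights at most $\max(s,O(H(n)))$. For large $C$, condition (1) gives $n\le s$ and $T(n)\le2^{s/2}$, and
$$\text{all heights are at most }s,\qquad J\le1/h.\tag{2}$$

**Codes.** A stack $d_1\cdots d_\ell$, with top digit $d_1$, has code
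$$\sum_{i=1}^{\ell}d_i2^{-i}+2^{-\ell-1}\in(0,1).$$
Pushing $d$ is the map $a\mapsto(a+d)/2$, and popping $d$ is $a\mapsto2a-d$. The code equals $1/2$ for the empty stack, is larger if the top digit is $1$, and is smaller if it is $0$. By (2), it is a multiple of $h/2$.

Number the control states $0,1/N,\dots,1$, giving $0$ to the rejecting final state and $1$ to the accepting one. A configuration then has a code $Y=(Y^0,Y^1,Y^2)\in[0,1]^3$, where the control $Y^0$ is the output. Distinct codes are at least $h/2$ apart. Let $\bar y_0,\bar y_1,\dots$ be the codes of the run. The stack coordinates of $\bar y_0$ are $xh+h/2$ and $1/2$, so $\bar y_0$ is polynomial in $(x,h)$.

**Tests.** Let $u(Y)$ be the vector of the $m=N+4$ functions
$$Y^1-\tfrac12\pm\tfrac h4,\qquad Y^2-\tfrac12\pm\tfrac h4,\qquad Y^0-\tfrac{2i-1}{2N}\quad(1\le i\le N).$$
It is $1$-Lipschitz in $Y$. At every code of the run,
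$$h/4\le|u_i|\le1\qquad(1\le i\le m),\tag{3}$$
and the sign vector $\sigma\in\{-1,1\}^m$ of $u$ determines the transition. This transition is a $2$-Lipschitz rational affine map $A_\sigma$, independent of $h$. For a reset it is constant. Put $A_\sigma=0$ when $\sigma$ describes no configuration.

**Lemma 3 (Accumulation).** *Let $\sigma^{(i)}$ be the sign vector at $\bar y_i$. If $y_0=\bar y_0$ and $\|y_{i+1}-A_{\sigma^{(i)}}(y_i)\|\le h^4$ for all $i<j$, then $\|y_j-\bar y_j\|\le h^2$.*

*Proof.* Measure the error $\Delta=y_i-\bar y_i$ by
$$\max\bigl(|\Delta^0|,\ 2^{\ell_1}|\Delta^1|,\ 2^{\ell_2}|\Delta^2|\bigr),$$
where $\ell_1,\ell_2$ are the current heights. By (2), this lies between $\|\Delta\|$ and $\|\Delta\|/h$. A push halves an error and doubles its weight, and a pop does the opposite. Assigning a constant erases an error. Hence each transition adds at most $h^3$ to the weighted error, which is at most $Jh^3\le h^2$ up to index $J$. All later transitions are constant maps and leave an error of at most $h^4$. ∎

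### 5.2 The polynomial field

The state is $z=(p_0,p_1,X)$, with $X=(Y,W,v)\in\mathbb R^3\times\mathbb R^3\times\mathbb R^m$. We call $Y$ the data, $W$ the shadow and $v$ the comparators. Put
$$p_2=-p_0,\qquad p_3=-p_1,\qquad \varepsilon=h^{16},\qquad\lambda=10^{-3}.$$
The field $F$ is
$$\dot p_j=\lambda\bigl[(1-p_j^2)(2p_{j-1}+p_j)-\varepsilon p_j\bigr],\qquad \dot X=g_0\,G_0(X)+g_2\,G_2(X).\tag{4}$$
The clock equation is imposed for $j=0,1$. It then holds for all $j$, since its right side is odd. The gates and the two operations are
$$g_j=\tfrac14(1+p_j)(1+p_{j-1}),$$
$$G_0=\bigl(0,\ \Psi(Y,v)-W,\ \tfrac14(v-v^3)\bigr),\qquad G_2=\bigl(W-Y,\ 0,\ u(W)-v\bigr).$$
The cube is taken coordinatewise, and
$$\Psi(Y,v)=\sum_{\sigma\in\{-1,1\}^m}A_\sigma(Y)\prod_{i=1}^m\frac{1+\sigma_iv_i}{2},\qquad\text{so that }\ \Psi(Y,\sigma)=A_\sigma(Y).$$
Thus $G_0$ *computes* the next configuration in $W$, and $G_2$ *commits* it to $Y$ while reloading the comparators.

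Write $E(y)=(y,y,u(y))$, and take $c(x,h)=(1,-1,E(\bar y_0))$. On the set $\|Y\|,\|v\|\le5/4$, let $R-2$ be the maximum of $\|\Psi\|$ and let $\Lambda$ be a Lipschitz constant of $\Psi$. The box is
$$\mathcal B=[-1,1]^2\times\mathcal Q,\qquad \mathcal Q=\{\|Y\|\le5/4,\ \|W\|\le R,\ \|v\|\le5/4\}.$$

### 5.3 The autonomous clock

**Lemma 4 (Clock).** *In every Euler execution:*

- (a) *at all indices, $|p_j|\le1$ and $g_jg_{j+2}\le2\varepsilon$;*
- (b) *during phase $j$, we have $p_j\ge9/10$, and step $k$ increases $p_{j+1}$ by at least $\eta_k\lambda\varepsilon/20$;*
- (c) *every phase ends, and its duration is between $2500L$ and $10^6L$.*

*Proof sketch.* The product $D=(1-p_0^2)(1-p_1^2)$ never exceeds $32\varepsilon$. During phase $j$, the quantity $1+p_{j+1}+\varepsilon$ grows geometrically from order $\varepsilon$ to order one. At the end of the phase, the bound on $D$ forces $1-p_j=O(\varepsilon)$, which is the starting condition for the next phase. See Appendix A.1. ∎

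### 5.4 Cutting the execution into half-cycles

The *cut* $k_j^*$ is the first index $k\ge k_j$ at which $1+p_{j+1}\ge h^8$. It satisfies $k_j^*\le k_{j+1}$. Put $k_{-1}^*=0$.

For even $j\ge0$, *half-cycle $j$* consists of the indices $k_{j-1}^*\le k<k_{j+1}^*$. *Cycle $i$* consists of the computing half-cycle $4i$ followed by the committing half-cycle $4i+2$. Section $i$ lies in its computing half.

**Lemma 5 (Gate separation).** *Half-cycle $j$ lasts $O(s)$. On it,*
$$0\le g_j\le1,\qquad 0\le g_{j+2}\le5h^8,\qquad\sum_k\eta_kg_j\ge100L.$$

*Proof.* All gates lie in $[0,1]$ by Lemma 4(a). The half-cycle meets at most three phases, which we consider in turn.

In phase $j-1$, from its cut on, Lemma 4(b) gives $1+p_j\ge h^8$ and $1+p_{j-1}\ge19/10$. Hence $g_j\ge\frac{19}{40}h^8$, and $g_{j+2}\le2\varepsilon/g_j\le5h^8$.

In phase $j$, we have $1+p_j\ge19/10$ and $1+p_{j-1}=1-p_{j+1}>1/10$, so $g_j>1/22$. This gives $g_{j+2}\le44\varepsilon$. With Lemma 4(c), it also gives the bound on the sum.

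In phase $j+1$, before its cut, $g_{j+2}\le(1+p_{j+2})/2\le h^8/2$. ∎

### 5.5 The cycle lemma

**Lemma 6 (Relaxation).** *Suppose that $\phi_{k+1}\le(1-a_k)\phi_k+a_kb+\zeta_k$, where $a_k\in[0,1]$ and $\phi_k,b,\zeta_k\ge0$. With sums over $k<l$,*
$$\phi_l\le\max(\phi_0,b)+\sum\zeta_k\qquad\text{and}\qquad \phi_l\le\phi_0\,e^{-\sum a_k}+b+\sum\zeta_k .$$

*Proof.* By induction, $\phi_l\le\pi\phi_0+(1-\pi)b+\sum\zeta_k$, where $\pi=\prod_{k<l}(1-a_k)\le e^{-\sum a_k}$. ∎

Put $\delta=h^7$.

**Lemma 7 (One cycle).** *Let $\bar y$ be a code of the run, with sign vector $\sigma$. Suppose that a cycle starts with $\|X-E(y)\|\le3\delta$, where $\|y-\bar y\|\le h^2$. Then $X$ stays in $\mathcal Q$ during the cycle, and the next cycle starts with $\|X-E(\hat y)\|\le3\delta$, for some $\hat y$ such that*
$$\|\hat y-A_\sigma(y)\|\le h^4.$$
*Moreover, $\|Y-y\|\le4\delta$ in the computing half, and $\|Y-\hat y\|\le\|y-\hat y\|+5\delta$ in the committing half.*

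*Proof sketch.* In the first half, $Y$ is almost constant. Each $1/(\sigma_iv_i)$ contracts toward $1$, so $W$ relaxes toward $A_\sigma(y)$. In the second half, $W$ is almost constant and $(Y,v)$ relaxes toward $(W,u(W))$. See Appendix A.2. ∎

### 5.6 The complete execution

**Proposition 8.** *Every Euler execution stays in $\mathcal B$. At section $i$ it satisfies $\|Y-\bar y_i\|\le h/8$. From the start of cycle $J$ on, it satisfies $\|Y-\bar y_J\|\le1/4$.*

*Proof.* Cycle $0$ starts at $E(y_0)$, with $y_0=\bar y_0$. Apply Lemmas 7 and 3 alternately. For every $i$, we obtain that cycle $i$ starts within $3\delta$ of $E(y_i)$, where $\|y_i-\bar y_i\|\le h^2$. Thus $X$ never leaves $\mathcal Q$, and the error at section $i$ is at most $h^2+4\delta\le h/8$.

For $i\ge J$, both $y_i$ and $y_{i+1}$ are within $h^2$ of $\bar y_J$. The last assertion of Lemma 7 then gives $\|Y-\bar y_J\|\le3h^2+5\delta\le1/4$ throughout cycle $i$. ∎

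## 6 Continuous-time semantics

Fix a forcing $\xi$. Let $z^\eta$ be the piecewise affine interpolant of the execution with constant step $\eta$ and disturbances $\xi_k=\eta^{-1}\int_{k\eta}^{(k+1)\eta}\xi$. Let $\tau_j^\eta$ be its crossing time $t_{k_j}$.

**Lemma 9 (Passage to the flow).** *The forced flow $z$ exists for all time and is unique. As $\eta\to0$, we have $z^\eta\to z$ uniformly on bounded intervals, and $\tau_j^\eta\to\theta_j$ for every $j$.*

*Proof.* By Proposition 8, $z^\eta$ stays in the convex box $\mathcal B$. Let $\mu$ bound $\|F\|+1$ there, and let $\Lambda_F$ be a Lipschitz constant of $F$ there. The forcing and its average have the same integral over each complete cell. Therefore
$$\Bigl\|z^\eta(t)-c(x,h)-\int_0^t\bigl(F(h,z^\eta)+\xi\bigr)\Bigr\|\le(\Lambda_F\mu t+2)\eta .$$
Grönwall's inequality gives
$$\|z^\eta(t)-z^{\eta'}(t)\|\le(\Lambda_F\mu t+2)(\eta+\eta')e^{\Lambda_Ft}.$$
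So $z^\eta$ converges uniformly on bounded intervals, and the limit solves the forced equation. The solution is unique because $F$ is locally Lipschitz.

We have $\tau_0^\eta=\theta_0=0$. Assume that $\tau_j^\eta\to\theta_j$. By Lemma 4(c), the times $\tau_{j+1}^\eta$ are bounded, and any limit point $t^\circ$ of them exceeds $\theta_j$. On $[\tau_j^\eta,\tau_{j+1}^\eta]$, the signal $p_{j+1}$ of $z^\eta$ has slope at least $\lambda\varepsilon/20$, and it ends in $[9/10,\,9/10+\mu\eta]$. Hence the signal $p_{j+1}$ of $z$ is strictly increasing on $[\theta_j,t^\circ]$ and equals $9/10$ at $t^\circ$. It follows that $t^\circ=\theta_{j+1}$. ∎

## 7 Discussion and open directions

An autonomous clock that ignores the registers cannot have fewer than two coordinates, because the solutions of a scalar autonomous equation are monotone. The exponent $18$, on the other hand, results from several crude estimates. We do not know the smallest exponent for which Theorem 1 holds. It would also be useful to know how much faster the clock can run while keeping a proof of similar length.

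## Appendix A. Proofs of the main results

A superscript $+$ denotes the value at the next index.

### A.1 Proof of Lemma 4

Put $q_j=1-p_j$ and $\omega=\lambda\eta_k\le10^{-3}$. The disturbances of $p_j$ and $p_{j+2}$ are opposite, and have modulus at most $h^{18}\le\lambda\varepsilon/2$. Equation (4) therefore gives
$$q_j^+=(1-\omega r_j)\,q_j+\omega\varepsilon_j,\qquad r_j=(1+p_j)(2p_{j-1}+p_j)+\varepsilon,\tag{5}$$
where $\varepsilon/2\le\varepsilon_j\le2\varepsilon$ and $\varepsilon_0+\varepsilon_1+\varepsilon_2+\varepsilon_3=4\varepsilon$.

**The square.** If all four $q_j$ are nonnegative, then $|p_j|\le1$ and $|r_j|\le7$, so all four $q_j^+$ are nonnegative. Hence $0\le q_j\le2$ at every index. By (5), one step changes $p_j$ by at most $15\omega$.

**The product.** Let
$$D=q_0q_1q_2q_3=(1-p_0^2)(1-p_1^2)=16\,g_jg_{j+2}.$$
Initially $D=0$. Suppose that $D\le32\varepsilon$. Over the four indices, $\sum p_j=\sum p_jp_{j-1}=0$. Thus
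$$\sum r_j\ge2(p_0^2+p_1^2)\ge2(1-D)\ge3/2 .$$
We have $0\le(1-\omega r_j)q_j\le q_j^+\le2$. Replacing the factors of $D^+$ one at a time gives
$$D^+\le D\prod(1-\omega r_j)+8\omega\sum\varepsilon_j\le De^{-3\omega/2}+32\omega\varepsilon\le(1-\omega)D+32\omega\varepsilon\le32\varepsilon .$$
This proves (a).

**Order of the phases.** We show by induction on $j$ that $k_j$ is finite and that, at this index,
$$p_j\ge9/10,\qquad q_{j-1}=1+p_{j+1}\le330\varepsilon.\tag{6}$$
This is true for $j=0$. Assume it for $j$, and consider a step taken with $p_j\ge9/10$ and $p_{j+1}<9/10$.

- If $p_{j+1}\le0$, then $p_{j-1}\ge0$ and $r_j\ge1$. Hence $q_j^+\le(1-\omega)/10+2\omega\varepsilon\le1/10$.
- If $p_{j+1}>0$, then $q_{j-1},q_{j+2}\ge1$ and $q_{j+1}\ge1/10$. Hence $q_j\le10D\le320\varepsilon$, and (5) gives $q_j^+\le330\varepsilon$.

So $p_j\ge9/10$ throughout phase $j$. A step that ends the phase falls under the second case, since $15\omega<9/10$. It therefore establishes (6) for $j+1$. It remains to show that such a step occurs, and to estimate when.

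**Duration.** During phase $j$,
$$-r_{j-1}=(1-p_{j+1})(2p_j+p_{j+1})-\varepsilon\in[1/20,\,6],$$
because the product is at least $\frac1{10}\cdot\frac8{10}$. By (5), the quantity $f=q_{j-1}+\varepsilon=1+p_{j+1}+\varepsilon$ satisfies
$$(1+\omega/20)f\le f^+\le(1+6\omega)f .$$
Since $f\ge\varepsilon$, this proves the increment in (b). By (6), after an elapsed time $t$ in the phase, including its last step,
$$\varepsilon\,e^{\lambda t/40}\le f\le331\,\varepsilon\,e^{6\lambda t}.$$
As $f\le3$ and $\sum\eta_k=\infty$, the phase ends, at an elapsed time $t\le40\ln(3/\varepsilon)/\lambda\le10^6L$. At that time $f\ge1$, so
$$t\ge\frac{16L-\ln331}{6\lambda}\ge\frac{15L}{6\lambda}=2500L .$$
This completes the induction and proves (b) and (c). ∎

### A.2 Proof of Lemma 7

On half-cycle $j$, the update is
$$X^+=X+\alpha\,G_j(X)+e,\qquad\alpha=\eta_kg_j\in[0,1],$$
where $e$ contains the disturbance and the term $\eta_kg_{j+2}G_{j+2}(X)$. While $X\in\mathcal Q$, Lemma 5 gives $\|e\|=O(\eta_kh^8)$, and hence
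$$\sum\|e\|=O(sh^8)\le\delta .$$
Each bound below uses only that the earlier states of the half-cycle lie in $\mathcal Q$. Together they place the new state in $\mathcal Q$, so they hold throughout, by induction on the index. Over the complete half-cycle, $\sum\alpha\ge100L$.

**Computing half: the data and the comparators.** The data change only through $e$, so $\|Y-y\|\le4\delta$. In particular, $\|Y\|\le5/4$.

Initially $\|v-u(\bar y)\|\le3\delta+h^2\le h/8$. By (3), each $w=\sigma_iv_i$ starts in $I=[h/8,\,9/8]$. For $0<w\le5/4$, the error-free update $\tilde w=w+\alpha(w-w^3)/4$ is positive and satisfies the identity
$$\frac1{\tilde w}-1=\Bigl(1-\frac{\alpha(1+w)}{4+\alpha(1-w^2)}\Bigr)\Bigl(\frac1w-1\Bigr).\tag{7}$$
The denominator $4+\alpha(1-w^2)$ lies in $(0,5]$, and $\alpha w(1+w)\le4$. The first factor in (7) therefore lies in $[0,\,1-\alpha/5]$.

In particular, $\tilde w$ lies between $w$ and $1$, so a step increases the distance from $w$ to $I$ by at most $\|e\|$. Thus $w$ stays within $\delta$ of $I$, and hence in $[h/9,\,5/4]$. On this interval, $1/w$ is $81h^{-2}$-Lipschitz. Setting $V=\max_i|1/(\sigma_iv_i)-1|$, we obtain
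$$V^+\le(1-\alpha/5)V+81h^{-2}\|e\|,\qquad\|v-\sigma\|\le2V.\tag{8}$$

**Computing half: the shadow.** Up to $e$, the next shadow is $(1-\alpha)W+\alpha\Psi(Y,v)$. Lemma 6 gives $\|W\|\le\max(5/4,R-2)+\delta\le R$.

Let $d=\|W-A_\sigma(y)\|$. Since $A_\sigma(y)=\Psi(y,\sigma)$,
$$d^+\le(1-\alpha)d+\alpha\Lambda(4\delta+2V)+\|e\| .$$
Together with (8), this shows that $\Phi=d+20\Lambda V$ satisfies
$$\Phi^+\le(1-\alpha/10)\Phi+(\alpha/10)\,40\Lambda\delta+O(h^{-2})\|e\| .$$
Initially $\Phi=O(1/h)$. By Lemma 6, at the end of the half-cycle,
$$d\le\Phi\le O(h^{-1})\,h^{10}+40\Lambda\delta+O(h^{-2})\,\delta=O(h^5)\le h^4 .$$
Let $\hat y$ be the value of $W$ at this index. It is within $h^4+2h^2$ of the code $A_\sigma(\bar y)$. Hence $\|\hat y\|$ and $\|u(\hat y)\|$ are at most $1+3h^2$.

**Committing half.** Now $W$ changes only through $e$, so $\|W-\hat y\|\le\delta$. Up to $e$, the pair $(Y,v)$ becomes
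$$(1-\alpha)(Y,v)+\alpha\,(W,u(W)),$$
and the target $(W,u(W))$ is within $\delta$ of $(\hat y,u(\hat y))$. We apply Lemma 6 to three quantities.

- The norm of $(Y,v)$ starts at most $9/8+\delta$, so it stays at most $9/8+2\delta\le5/4$.
- The distance from $Y$ to $\hat y$ starts at most $\|y-\hat y\|+4\delta$, so it stays at most $\|y-\hat y\|+5\delta$.
- The distance from $(Y,v)$ to $(\hat y,u(\hat y))$ ends at most $O(h^{100})+2\delta\le3\delta$.

Thus $X$ stays in $\mathcal Q$, and the next cycle starts within $3\delta$ of $E(\hat y)$. ∎

### A.3 Proof of Theorem 1

Take $F$, $c$ and $\mathcal B$ from Section 5.2. Choose $C$ so that (1) implies (2) and the finitely many lower bounds on $s$ used in the proofs.

**Euler executions.** Proposition 8 gives confinement and the accuracy of the sections. By Lemma 4(c), consecutive sections are between $10^4L$ and $4\cdot10^6L$ apart. Cycle $J$ starts no later than section $J$, hence by time $4\cdot10^6LJ$. This is at most $t_*$ for a suitable $C'$. From then on, the output is within $1/4$ of the control coordinate of $\bar y_J$, which is the answer.

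The speed on $\mathcal B$ is bounded independently of $h$. The first grid time at or after $t_*$ is at most $t_*+1$. This gives the bound on length.

**Flows.** Lemma 9 gives Item 3. By uniform convergence and the bound on the speed, $z^\eta(\tau_{4i}^\eta)\to z(\theta_{4i})$. Confinement, the section errors and the section gaps are closed conditions, so they pass to the limit. The output bound passes to the limit at every $t>t_*$, and holds at $t_*$ by continuity. The bound on the speed again gives the length.

**Implementation.** Evaluate each unit update exactly, and round it to a multiple of $h^{18}$. The rounding error is an allowed disturbance, as is the error of any finer rounding. The state stays in $\mathcal B$, so it occupies $O(s)$ bits. Evaluating the fixed polynomials $c$ and $F$ takes $O(s)$ space. Finally, $t_*\le2^{2s}$, because $T(n)\le2^{s/2}$ and $s$ is large. A counter of $O(s)$ bits can therefore stop the computation without knowing $T(n)$. ∎

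### A.4 Proof of Corollary 2

**Completeness.** Iterated Cantor pairing is a rational polynomial map $\mathbb N^d\to\mathbb N$. It is invertible in polynomial time and multiplies binary lengths by at most a constant, so we may take $d=1$. Two stacks simulate a tape with constant overhead. A halting run repeats no configuration, so we may take $\log(T+2)=O(H)$. For a language in $\mathrm{PSPACE}$, the threshold (1) is thus polynomial. For a language in $\mathrm P$, the horizon $t_*$ is also polynomial in $s$. Theorem 1 supplies the required system.

**Soundness.** It suffices to consider unit steps, at the scale $s=S(n)$.

In the polynomial-time case, the update map has a Lipschitz constant $2^{O(n)}$ on the unit neighborhood of the box. Rounding to $b$ fractional bits for $l$ steps gives an error at most $2^{O(nl)-b}$, as long as this is below one. Since $l$ is polynomial, a polynomial $b$ makes the error at most $1/8$. Comparing the output with $1/2$ decides the input in polynomial time.

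In the robust case, round every update deterministically to $\lceil r\rceil s$ fractional bits. This is an allowed execution. After its first step, it is the orbit of a map on $2^{O(s)}$ grid points of the box, so it becomes periodic within that many steps. Each state of the period recurs forever and must therefore have the correct output. Running for that many steps and reading the output takes polynomial space. ∎
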